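\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\hp}{\widehat{\mathbb{P}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Non-Stationary Bernoulli-Anderson Localization]{Localization for
Continuum Bernoulli-Anderson Models with Arbitrary Background and
Decaying Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a one dimensional continuum Schr\"odinger operator with an
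arbitrary bounded background potential almost surely has pure point
spectrum once alloy-type disorder is added. The coupling constants need
only be independent and bounded, with variances at least
$c(1+|n|)^{-\beta}$ for some $\beta<1$. Bernoulli distributions are
allowed, and the threshold $\beta=1$ is sharp. Outside a discrete set of
energies the eigenfunctions decay like $\exp(-|x|^\zeta)$ for all
$\zeta<1-\beta$. Exponential decay can fail on a whole interval, even
for identically distributed couplings. For almost periodic backgrounds,
and for the lattice model, we also obtain strong dynamical localization.
The main tool is a substitute for the reflection coefficient which
requires no periodicity.
\end{abstract}

\maketitle

\section{Introduction}

Models of alloys are usually taken to be statistically homogeneous: a
periodic crystal is perturbed by independent, identically distributed
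(i.i.d.) impurities. In one dimension, homogeneity should have little to
do with localization. The host may be quasi-periodic or amorphous, and
the impurities may become weaker or rarer with distance. All states are
still expected to be localized as long as enough randomness remains.
When the coupling constants have densities this has been confirmed in
many cases \cite{KS,Simon1,DeSS,KLS,DS,BMT}.

For an alloy with two components the couplings are Bernoulli variables,
spectral averaging is not available, and less is known. On the lattice,
the i.i.d.\ case is due to Carmona, Klein and Martinelli \cite{CKM}.
Gorodetski and Kleptsyn \cite{GK} removed the homogeneity, assuming that
the variances stay away from zero. In the continuum, Damanik, Sims and
Stolz \cite{DSS} treated i.i.d.\ couplings on a periodic background. As
far as we know, two questions about singular distributions have remained
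open. Can the periodic background in \cite{DSS} be replaced by an
arbitrary bounded one? And does localization persist for disorder
decaying like $|n|^{-\alpha}$, in the full range $\alpha<1/2$?

In this paper we answer both questions with one theorem. On $L^2(\R)$ let
\begin{equation}\label{model}
H_\omega=-\frac{d^2}{dx^2}+V_\omega,\qquad
V_\omega(x)=V_0(x)+\sum_{n\in\Z}q_n(\omega)f_n(x-n).
\end{equation}
The background $V_0$ is any real function in $L^\infty(\R)$. The single
site potentials $f_n$ are real, supported in $[0,1]$, and satisfy
\begin{equation}\label{fass}
\sup_n\|f_n\|_\infty<\infty,\qquad
\inf_n\max_{0\le x\le1}\Big|\int_0^xf_n(t)\,dt\Big|>0.
\end{equation}
This holds if all $f_n$ equal one bounded function $f\ne0$, which may
change sign. The $q_n$ are independent, uniformly bounded, real random
variables such that, for some $c_0>0$ and $0\le\beta<1$,
\begin{equation}\label{qass}
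\Var(q_n)\ge c_0(1+|n|)^{-\beta},\qquad n\in\Z.
\end{equation}
Examples are non-constant i.i.d.\ couplings, decaying couplings
$\pm(1+|n|)^{-\beta/2}$ with random signs, and dilute couplings
$q_n\in\{0,1\}$ with $\p(q_n=1)=\frac12(1+|n|)^{-\beta}$.

\begin{Theorem}[Spectral Localization]\label{main}
With probability one, $H_\omega$ has pure point spectrum. There is a
non-random set $M\subset\R$, finite in each bounded interval, such that
almost surely every eigenfunction $u$ with eigenvalue outside $M$
satisfies
\[
|u(x)|\le C_{u,\zeta}\,e^{-|x|^\zeta}
\qquad\text{for every }0<\zeta<1-\beta .
\]
\end{Theorem}

The theorem is false for $\beta>1$, since square integrable potentials
have absolutely continuous spectrum \cite{DK}. We do not treat the
borderline $\beta=1$, where continuous spectrum is also known to occur
\cite{DeSS,KLS}. For $\beta=0$ one might expect exponential decay, as in
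\cite{DSS} and \cite{GK}. This too is false.

\begin{Proposition}\label{example}
Let $f_n=\chi_{[0,1]}$, and let the $q_n$ be i.i.d.\ and uniform on
$\{0,1\}$. There is a bounded $V_0$ such that almost surely the
eigenvalues of $H_\omega$ are dense in $[\pi^2,\pi^2+1]$, and no
eigenfunction with eigenvalue in this interval decays exponentially.
\end{Proposition}

Stronger conclusions hold for recurrent backgrounds. We write $P_I$ for
spectral projections.

\begin{Theorem}[Strong Dynamical Localization]\label{dyn}
Let $V_0$ be Bohr almost periodic, $f_n=f$, and
$q_n=(1+|n|)^{-\alpha}\xi_n$, where $0\le\alpha<1/2$ and the $\xi_n$ are
i.i.d., bounded and not constant. Let $I\subset\R\setminus M$ be a
compact interval. Then for all compact $K\subset\R$ and all $p>0$,
\begin{equation}\label{sdl}
\E\Big\{\sup_{t\in\R}\big\||X|^pe^{-itH_\omega}P_I(H_\omega)\chi_K\big\|
\Big\}<\infty .
\end{equation}
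Moreover, there is $c>0$ such that almost surely all eigenfunctions with
eigenvalue in $I$ are $O(\exp(-c|x|^{1-2\alpha}))$.
\end{Theorem}

On the lattice our proof needs no exceptional set. The case $\beta=0$ of
the next result recovers the localization theorem of \cite{GK}.

\begin{Theorem}[The Lattice Model]\label{lattice}
Let $V_0:\Z\to\R$ be bounded, let the $q_n$ be as in Theorem~\ref{main},
and define $H_\omega$ on $\ell^2(\Z)$ by
\[
(H_\omega u)(n)=u(n+1)+u(n-1)+(V_0(n)+q_n(\omega))u(n).
\]
There is $c>0$ such that almost surely the spectrum is pure point and
all eigenfunctions are $O(\exp(-c|n|^{1-\beta}))$. Moreover \eqref{sdl}
holds with $I=\R$.
\end{Theorem}

Our starting point is the key idea of \cite{DSS}. There, Furstenberg's
Theorem fails essentially only at energies where a single site does not
reflect. The reflection coefficient is analytic in the energy, and
inverse spectral theory shows that it is not identically zero. Hence the
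critical energies form a discrete set.

Without periodicity there are no Floquet solutions, and so no reflection
coefficient. We replace it by a quadratic form on the space of all
incoming solutions. The resultant of the forms of two adjacent sites is
an entire function of the energy, and we show that it never vanishes
identically. Its size then controls the growth of the transfer matrices,
with the optimal dependence on the variance.

A new difficulty appears at this point. The critical energies now vary
from site to site, and they can be dense. This is the reason for
Proposition~\ref{example}, and it means that no interval need be free of
them. We use instead that each dyadic length scale has only a bounded
number of narrow critical windows in a given energy range. If an energy
is non-critical at one scale, the randomness at that scale makes it
unlikely, for the spectral measure, to be critical at a long range of
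later scales. Iterating this shows that spectrally almost every energy
outside $M$ is non-critical at all large scales. The same estimate
removes resonances. We apply it much closer to the origin than the scale
under study, where the disorder has decayed far less. This is why we
reach all $\beta<1$.

We now describe the relation to earlier work. Bucaj et al.\ \cite{B+}
gave a short proof of positive Lyapunov exponents in the i.i.d.\
continuum case by applying the Borg-Marchenko theorem to a commutator of
transfer matrices. Our resultant is closely related to that commutator.
The argument with products of solutions in Section~\ref{scat} goes back
to Borg \cite{Borg}, see also \cite{HL}. Averaging the unitary
representation on the projective line is due to Furstenberg \cite{Fur}.
Shubin, Vakilian and Wolff \cite{SVW} used it quantitatively, both for
growth and for Wegner estimates. For non-stationary products see
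\cite{Gol,GKM}. Removing resonances by independence is standard in
multiscale analysis \cite{VDK}. The idea that randomness near the origin
should avoid a thin exceptional set comes from rank one perturbation
theory \cite{SW,DJLS}.

The closest result for non-periodic continuum backgrounds is that of
Damanik and Stolz \cite{DS}, which needs a continuous density and
$f\ge0$. For decaying disorder, the proofs of pure point spectrum in
\cite{Simon1,DeSS,KLS,BMT} use an absolutely continuous coupling or an
average over a boundary condition. The results on singular distributions
in higher dimension \cite{GeK,Hur1,Hur2,LLZ}, some of which allow
non-stationary potentials, concern the edge of the spectrum. We note
that \cite{DSS} allows locally integrable potentials, while ours are
bounded.

The paper is organized as follows. Section~\ref{scat} studies scattering
at two adjacent sites and defines $M$. Section~\ref{growth} turns this
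into growth of the transfer matrices. The Wegner estimate is proven in
Section~\ref{weg}, and is used in Section~\ref{crit} to exclude the
critical energies. Section~\ref{fin} contains the decay estimate on one
length scale, and Section~\ref{proofs} completes the proofs. Two
appendices collect elementary facts on solutions and spectral measures.

\section{Scattering at Two Adjacent Sites}\label{scat}

We realize the $q_n$ as the coordinates on the product $\Omega$ of the
supports of their distributions. Fix $B$ so large that
$\|V_0\|_\infty$, $\|V_\omega\|_\infty$ and $\|f_n\|_\infty$ are at most
$B$ and the infimum in \eqref{fass} is at least $1/B$. For a solution of
$-u''+V_\omega u=zu$ we write $\bu=(u,u')^t$. The transfer matrix from
$x$ to $y$ is denoted by $A_z(y,x)$.

\subsection{The reflection forms}
Let $\mathcal V$ be the set of real $W\in L^\infty(0,1)$ with
$\|W\|_\infty\le B$. Let $\mathcal F$ consist of those $f\in\mathcal V$
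with $\max_x|\int_0^xf|\ge1/B$. Both sets are compact and metrizable in
the weak-$*$ topology, and $0\notin\mathcal F$. A \emph{configuration}
consists of $W_\pm,\tilde W_\pm\in\mathcal V$ and $f_\pm\in\mathcal F$,
where the functions with index $-$ are translated to $[-1,0]$. Thus
$W_\pm$ together form a potential $W$ on $[-1,1]$, and $\tilde W_\pm$
form a potential $\tilde W$.

For $z\in\C$ and $v\in\C^2$ let $u$ and $\tilde u$ be the solutions at
energy $z$ for $W$ and $\tilde W$ which have initial data $v$ at $0$.
The \emph{reflection forms} are the quadratic forms
\[
P_-(v)=\int_{-1}^0f_-u\tilde u\,dx,\qquad
P_+(v)=\int_0^1f_+u\tilde u\,dx .
\]
Let $g_\pm$ and $\tilde g_\pm$ be the transfer matrices for $W$ and
$\tilde W$ across the two unit cells, from left to right. Set
\[
h_-=\tilde g_-g_-^{-1},\qquad h_+=g_+^{-1}\tilde g_+ .
\]
For a matrix $h$ put $Q_h(v)=\det(v,hv)$. Integrating the derivative of
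the Wronskian of $u$ and $\tilde u$ gives
\begin{equation}\label{wron}
Q_{h_\pm}=\sigma_\pm P_\pm\qquad\text{whenever }
\tilde W_\pm-W_\pm=\sigma_\pm f_\pm,\ \ \sigma_\pm\in\R .
\end{equation}
In the periodic case, with $\sigma_+=1$, the value of $P_+$ on the data
of a Floquet solution is a non-zero multiple of the reflection
coefficient of \cite{DSS}.

The resultant of $Q=ax^2+bxy+cy^2$ and $Q'=a'x^2+b'xy+c'y^2$ is
\begin{equation}\label{res}
\Res(Q,Q')=(ac'-a'c)^2-(ab'-a'b)(bc'-b'c).
\end{equation}
It vanishes exactly if $Q$ and $Q'$ have a common zero in
$\C^2\setminus\{0\}$. It is quadratic in each form, and invariant under
rotations of the variables. To each configuration we attach the entire
function
\[
\Phi(z)=(\tr h_-\,\tr h_+)^2\,\Res(P_-,P_+),
\]
which is real on $\R$.

\subsection{Non-vanishing of the resultant}

\begin{Theorem}\label{nonzero}
For every configuration, $\Phi$ is not identically zero.
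\end{Theorem}

\begin{proof}
Let $z=\kappa^2$ with $\kappa\to+\infty$. In the coordinates
$(u,u'/\kappa)$ all four transfer matrices equal the same rotation up to
$O(1/\kappa)$. Hence $\tr h_\pm\to2$. It remains to find one $z$ at
which $P_-$ and $P_+$ have no common zero. From now on let
$z=-\kappa^2$ with $\kappa$ large and positive.

On $[0,1]$ let $\varphi$ and $\psi$ be the solutions for $W$ with
$\varphi(0)=1$, $\varphi'(0)=0$ and $\psi(1)=e^{-\kappa}$,
$\psi'(1)=-\kappa e^{-\kappa}$. Their Volterra equations give, uniformly
in $x$,
\[
\varphi(x)=O(e^{\kappa x}),\quad
\psi(x)=e^{-\kappa x}(1+O(\tfrac1\kappa)),\quad
\psi'(x)=-\kappa e^{-\kappa x}(1+O(\tfrac1\kappa)).
\]
Normalize $v\in\C^2$ by $|v_1|+|v_2|/\kappa=1$. Then
$u=a\varphi+b\psi$ with $b=O(1)$ and $a=v_1+v_2/\kappa+O(1/\kappa)$. The
same holds for $\tilde u$, with solutions $\tilde\varphi,\tilde\psi$.
After the reflection $x\mapsto-x$ the argument also applies on $[-1,0]$.
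We obtain, uniformly in $v$,
\begin{equation}\label{Pasym}
P_\pm(v)=\big((v_1\pm v_2/\kappa)^2+O(1/\kappa)\big)\,p_\pm(\kappa)+O(1),
\end{equation}
where $p_+(\kappa)=\int_0^1f_+\varphi\tilde\varphi\,dx$ and $p_-$ is the
corresponding integral for the reflected left cell. One of the numbers
$|v_1\pm v_2/\kappa|$ is at least $1/2$. By \eqref{Pasym} it therefore
suffices to prove
\begin{equation}\label{bothlarge}
\limsup_{\kappa\to\infty}\ \min\{|p_-(\kappa)|,|p_+(\kappa)|\}=\infty .
\end{equation}

We use the transformation operator \cite[Ch.~1]{Mar}: there is a
continuous kernel $K$, independent of $\kappa$, with
$\varphi(x)=\cosh\kappa x+\int_0^xK(x,t)\cosh\kappa t\,dt$. Multiply the
formulas for $\varphi$ and $\tilde\varphi$ and use
$2\cosh s\cosh t=\cosh(s+t)+\cosh(s-t)$. This gives a bounded kernel $L$
with
\[
\varphi(x)\tilde\varphi(x)=\tfrac12+\tfrac12\cosh2\kappa x
+\int_0^xL(x,t)\cosh2\kappa t\,dt .
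\]
Consequently
\[
p_+(\kappa)=\tfrac12\int_0^1r_+(t)e^{2\kappa t}\,dt+O(1),\qquad
r_+(t)=\tfrac12f_+(t)+\int_t^1L(x,t)f_+(x)\,dx .
\]
Since $f_+\ne0$, Gronwall's lemma shows that $r_+\neq0$. In the same way
$p_-$ is represented by a bounded function $r_-\ne0$ on $[0,1]$.

Let $b_\pm=\max\supp r_\pm>0$, $b=\max\{b_-,b_+\}$ and $r=r_-*r_+$. The
Laplace transform of $r_\pm$ is $O(e^{2\kappa b_\pm})$. If
\eqref{bothlarge} were false, we would get
$\int r(t)e^{2\kappa t}dt=O(e^{2\kappa b})$. Then the function
\[
\kappa\mapsto\int_b^2r(t)e^{2\kappa(t-b)}\,dt
\]
is entire of exponential type, and bounded on the positive axis and in
the closed left half plane. By the Phragm\'en-Lindel\"of theorem in the
two remaining quadrants it is constant. It tends to $0$ as
$\kappa\to-\infty$, so $r=0$ on $(b,2)$. But Titchmarsh's convolution
theorem \cite{Tit} states that $\max\supp r=b_-+b_+>b$. This
contradiction proves \eqref{bothlarge}.
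\end{proof}

\subsection{The critical energies}
If bounded potentials converge weak-$*$, the solutions with fixed
initial data converge in $C^1$. This follows from the Arzel\`a-Ascoli
theorem and the integral equation. Thus $\Phi(z)$ is a continuous
function of the configuration. By compactness and Theorem~\ref{nonzero}
there are $c_*>0$ and a locally bounded function $C_*$ on $\C$ such that
every $\Phi^2$ belongs to
\[
\cG=\Big\{G\text{ entire}:\ |G|\le C_*,\ \ G\ge0\text{ on }\R,\ \
\int_0^1G(E)\,dE\ge c_*\Big\}.
\]
This family is closed under averaging, compact for locally uniform
convergence, and does not contain $0$.

\begin{Lemma}\label{sublevel}
For each compact interval $I$ there are an integer $m\ge1$ and
$C<\infty$ such that, for all $G\in\cG$ and $\tau>0$, the set
$\{E\in I:G(E)<\tau\}$ is covered by $m$ intervals of length
$C\tau^{1/m}$.
\end{Lemma}

\begin{proof}
Given $G_0\in\cG$, choose a disc containing $I$ on whose boundary $G_0$
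has no zero. For all $G$ in a neighborhood of $G_0$, $|G|$ is uniformly
bounded below on this boundary. By Rouch\'e's theorem these $G$ have the
same number of zeros $z_i$ in the disc. The minimum principle for
$G/\prod(z-z_i)$ gives $G(E)\ge c\prod|E-\operatorname{Re}z_i|$ on $I$.
Finitely many such neighborhoods cover $\cG$. This proves the claim for
small $\tau$, and the other $\tau$ are handled by enlarging $C$.
\end{proof}

We return to the random operator. Fix $n\in\Z$, let $a,a'$ be two
independent copies of $q_{n-1}$, and let $b,b'$ be two further
independent copies of $q_n$. The potentials on $[n-1,n+1]$ with
couplings $(a,b)$ and $(a',b')$, together with $f_{n-1}$ and $f_n$,
define a random configuration. It satisfies \eqref{wron} with
$\sigma_-=a'-a$ and $\sigma_+=b'-b$. Let $\widetilde\E_n$ be the
expectation weighted with the probability density
$\sigma_-^2\sigma_+^2/(4\Var q_{n-1}\Var q_n)$, and put
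\[
\Psi_n(z)=\widetilde\E_n\{\Phi(z)^2\}.
\]
For $k\ge1$ define the blocks $D_k^+=[2^k,2^{k+1}]$ and $D_k^-=-D_k^+$,
and the averages
\[
G_k^\pm=2^{1-k}\sum_{n\in D_k^\pm,\ n\text{ odd}}\Psi_n\ \in\ \cG .
\]
The exceptional set of Theorem~\ref{main} is
\begin{equation}\label{Mdef}
M=\big\{E\in\R:\ \min\{G_k^-(E),G_k^+(E)\}\to0\text{ as }k\to\infty\big\}.
\end{equation}
It has at most $2m$ points in $I$. Otherwise, for each $\tau>0$,
Lemma~\ref{sublevel} would cover $2m+1$ fixed points by $2m$ intervals
of length $C\tau^{1/m}$.

\section{Growth of the Transfer Matrices}\label{growth}

From now on $I$ is a fixed compact interval. Constants $c,C$ depend only
on $I$ and the model, unless we say otherwise.

On the real projective line $P^1$, and also on the complex one, we use
the metric $d(v,w)=|\det(v,w)|/(\|v\|\|w\|)$. For $\det g=1$ it
satisfies
\begin{equation}\label{lip}
d(gv,gw)=d(v,w)\frac{\|v\|\,\|w\|}{\|gv\|\,\|gw\|}\le\|g\|^2d(v,w).
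\end{equation}
We represent points of $P^1$ by unit vectors and give $P^1$ the
normalized angle measure $dx$. The formula
\[
(U(g)\phi)(x)=\|g^{-1}x\|^{-1}\phi(g^{-1}x)
\]
defines a unitary representation of ${\rm SL}(2,\R)$ on $L^2(P^1)$. Let
$A_k^\pm(E)$ be the transfer matrix across $D_k^\pm$, from left to
right.

\begin{Theorem}\label{gap}
There is $c_1>0$ such that for all $E\in I$ and $k\ge1$,
\[
\|\E\,U(A_k^\pm(E))\|\le e^{-\Gamma_k^\pm(E)},\qquad\text{where }
\Gamma_k^\pm(E)=c_12^{(1-\beta)k}G_k^\pm(E).
\]
\end{Theorem}

The proof rests on a quantitative version of the statement that two
matrices in general position have no common invariant measure.

\subsection{Almost invariant measures}
For $g,h\in{\rm SL}(2,\R)$, the Cayley-Hamilton theorem gives
$Q_{h^2}=(\tr h)Q_h$. We set
\[
F(g,h)=\Res(Q_{g^2},Q_{h^2})=(\tr g\,\tr h)^2\Res(Q_g,Q_h).
\]
The norm of a signed measure is its total variation.

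\begin{Lemma}\label{measure}
For each $K\ge1$ there is $c>0$ such that, whenever
$\|g\|,\|h\|\le K$ and $\nu$ is a probability measure on $P^1$,
\[
\varepsilon:=\|g_*\nu-\nu\|+\|h_*\nu-\nu\|\ge c|F(g,h)| .
\]
\end{Lemma}

\begin{proof}
Here constants depend only on $K$. Write $F=|F(g,h)|\le C$ and assume
$F>0$. Rotate a given $x\in P^1$ to $(1,0)^t$. Each term of \eqref{res}
contains $a$ or $a'$, so
\begin{equation}\label{nofix}
F\le C\max\{d(g^2x,x),d(h^2x,x)\}\qquad\text{for all }x\in P^1 .
\end{equation}

We first find a hyperbolic element. Let $R=\Res(Q_g,Q_h)$, so that
$|R|\ge cF$. The discriminant of $Q_g$ is $\Delta_g=(\tr g)^2-4$. A
direct calculation and Fricke's trace identity give
\[
4R=(2\tr gh-\tr g\,\tr h)^2-\Delta_g\Delta_h,\qquad
R=\tr(ghg^{-1}h^{-1})-2 .
\]
If $R>0$, let $w=ghg^{-1}h^{-1}$. If $R<0$, then
$\Delta_g\Delta_h\ge4|R|$. Moreover $\Delta_g>0$, since a real form with
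complex conjugate roots has non-negative resultant with every real form.
In this case let $w=g$. In both cases $\Delta_w\ge cF$ and
$\|w_*\nu-\nu\|\le2\varepsilon$. Hence $w$ has real eigenvalues
$\lambda^{\pm1}$ with $\tau:=2\log|\lambda|\ge cF^{1/2}$. Let $e_\pm$ be
the corresponding eigendirections.

Next we show that $\nu$ concentrates near $e_\pm$. The function
$t(x)=\log(d(x,e_-)/d(x,e_+))$ satisfies $t(wx)=t(x)+\tau$. Let
$r=c'F<1$, where $c'$ is so small that the final step below works. Put
\[
X=\{x:\ d(x,e_-)\ge r,\ d(x,e_+)\ge r\},\qquad T=\log(1/r).
\]
Then $|t|\le T$ on $X$. If $\theta$ is $t$ truncated at $\pm(T+\tau)$,
then $\theta\circ w-\theta\ge\tau\chi_X$. Integration gives
$\tau\nu(X)\le2\varepsilon(T+\tau)$. As $T\le r^{-1/2}$, we get
$\nu(X)\le C(c')\,\varepsilon/F$.

Suppose $\varepsilon/F$ is so small that $\nu(X)\le1/10$ and
$\varepsilon\le1/10$. Then the ball $O$ of radius $r$ around one of
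$e_\pm$, call it $e$, has $\nu(O)\ge9/20$. For $j=1,2$ we have
$\nu(g^jO)\ge1/4$, so $g^jO$ is not contained in $X$. By \eqref{lip},
each of the three points $e,ge,g^2e$ lies within $Cr$ of $\{e_-,e_+\}$.
Two of them are therefore within $2Cr$ of each other. In each of the
three possible cases \eqref{lip} yields $d(g^2e,e)\le Cr$. The same
holds for $h$. Now \eqref{nofix} gives $F\le Cc'F$, with $C$ independent
of $c'$. This is impossible for small $c'$.
\end{proof}

Taking powers, we obtain the sharp dependence on the size of the
perturbation.

\begin{Lemma}\label{powers}
For the random configurations of Section~\ref{scat} with
$\sigma_\pm\ne0$, all $E\in I$ and all unit vectors $\phi\in L^2(P^1)$,
\[
\frac{\|U(h_-)\phi-\phi\|}{|\sigma_-|}+
\frac{\|U(h_+)\phi-\phi\|}{|\sigma_+|}\ge c|\Phi(E)| .
\]
\end{Lemma}

\begin{proof}
Fix a sign and drop it from the notation. By Lemma~\ref{basic},
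$\|h^{\pm1}-1\|\le C_1|\sigma|$. Let
$N=\max\{1,\lfloor(4C_1|\sigma|)^{-1}\rfloor\}$, so that
$c\le N|\sigma|\le C$. If $N\ge2$, then $\|h^j-1\|\le1/2$ for
$|j|\le N$. In particular $\tr h^N\ge1\ge|\tr h|/3$. If $\lambda$ is an
eigenvalue of $h$, the Cayley-Hamilton theorem gives $Q_{h^N}=sQ_h$ with
$s=\sum_{j=0}^{N-1}\lambda^{N-1-2j}\ge N/2$. By \eqref{wron} we
therefore have, also for $N=1$,
\[
\|h^N\|\le C,\qquad|\tr h^N|\ge\tfrac13|\tr h|,\qquad
Q_{h^N}=\vartheta P\ \text{ with }|\vartheta|\ge c .
\]
It follows that $|F(h_-^{N_-},h_+^{N_+})|\ge c|\Phi(E)|$.

Let $\nu=|\phi|^2dx$. Since $g_*\nu=|U(g)\phi|^2dx$ for every $g$,
\[
\|(h^N)_*\nu-\nu\|\le2\|U(h^N)\phi-\phi\|\le2N\|U(h)\phi-\phi\| .
\]
The claim now follows from Lemma~\ref{measure} and $N\le C/|\sigma|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Let $g_n=A_E(n+1,n)$, which depends only on $q_n$, and put
$T_n=\E\,U(g_n)$. Take a unit vector $\psi$ and let $\phi=T_{n-1}\psi$.
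For independent copies $Y,Y'$ of a random vector, the variance equals
$\frac12\E\|Y-Y'\|^2$ and is at most $\E\|Y-\psi\|^2$. By unitarity,
\begin{align*}
1-\|\phi\|^2&=\E\|U(g_{n-1})\psi-\phi\|^2
=\E\|U(g_{n-1})^{-1}\phi-\psi\|^2
\ge\tfrac12\E\|U(h_-)\phi-\phi\|^2,\\
\|\phi\|^2-\|T_n\phi\|^2&=\tfrac12\E\|U(h_+)\phi-\phi\|^2 .
\end{align*}
Let $v_n=\min\{\Var q_{n-1},\Var q_n\}$. We add the two lines, pass to
the weighted expectation, and apply Lemma~\ref{powers}:
\[
1-\|T_n\phi\|^2\ge v_n\,\widetilde\E_n\Big\{\sum_\pm
\frac{\|U(h_\pm)\phi-\phi\|^2}{\sigma_\pm^2}\Big\}
\ge c\,v_n\Psi_n(E)\|\phi\|^2 .
\]
As $\|\phi\|\ge\|T_n\phi\|$ and $v_n\Psi_n(E)\le C$, this gives
$\|T_nT_{n-1}\|\le\exp(-cv_n\Psi_n(E))$. By independence,
$\E\,U(A_k^\pm(E))$ is the ordered product of the operators $T_nT_{n-1}$
over the odd $n\in D_k^\pm$. For these $n$ we have
$v_n\ge c2^{-\beta k}$ by \eqref{qass}.
\end{proof}

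\subsection{Large deviations and anti-concentration}

\begin{Lemma}\label{conseq}
Let $A\in{\rm SL}(2,\R)$ be random with $\|\E\,U(A)\|\le e^{-\Gamma}$.

\noindent{\rm(i)} $\p(\|A\|\le R)\le Re^{-\Gamma}$ for all $R\geq1$.

\noindent{\rm(ii)} If $\|A\|\le K$ almost surely, with $K\ge2$, then for
all $x,y\in P^1$,
\[
\p\big(d(Ax,y)\le\tfrac14K^{-4}\big)\le C(\log K)\,e^{-\Gamma}
\]
with an absolute constant $C$.
\end{Lemma}

\begin{proof}
(i) follows from $\langle1,U(A)1\rangle\ge\|A\|^{-1}$ and Markov's
inequality.

(ii) Let $r=K^{-2}/4$ and let $O$ be the ball of radius $r$ around $x$.
Its measure $|O|$ is comparable to $r$. Each point of $O$ is represented
by a unit vector $x'$ with $\|x'-x\|\le\sqrt2\,r$. As $\|Ax\|\ge1/K$,
we have $\frac12\|Ax\|\le\|Ax'\|\le\frac32\|Ax\|$. Split the event in
question into the $O(\log K)$ events $\Omega_j$ on which
$2^j\le\|Ax\|<2^{j+1}$. On $\Omega_j$ we have $d(Ax,y)\le r4^{-j}$, and
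$d(Ax',Ax)\le2r4^{-j}$ by \eqref{lip}. Thus $AO$ lies in the ball $O_j$
of radius $3r4^{-j}$ around $y$, and
\[
\langle\chi_{O_j},U(A)\chi_O\rangle=\int_O\|Ax'\|^{-1}dx'
\ge\tfrac13\,2^{-j}|O|\qquad\text{on }\Omega_j .
\]
The left hand side is always non-negative. Its expectation is at most
$e^{-\Gamma}|O_j|^{1/2}|O|^{1/2}\le Ce^{-\Gamma}2^{-j}|O|$. Hence
$\p(\Omega_j)\le Ce^{-\Gamma}$.
\end{proof}

\section{The Wegner Estimate}\label{weg}

Let $\eta=(1-\beta)/4$ and fix $\delta\in(0,2\eta]$. The non-critical
energies at scale $k$ are
\[
\cN_k=\{E\in I:\ G_k^-(E)\ge2^{-\delta k},\ G_k^+(E)\ge2^{-\delta k}\}.
\]
On this set,
\begin{equation}\label{Gamma}
\Gamma_k^\pm(E)\ge c_12^{(1-\beta-\delta)k}\ge c_12^{2\eta k}.
\end{equation}
Let $\rho_\omega$ be the spectral measure of $H_\omega$ described in
Appendix~\ref{appB}. Let $\E_j$ denote integration over the couplings
$q_n$ with $2^j\le n<2^{j+1}$, all other couplings being fixed.

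\begin{Theorem}[Wegner estimate]\label{wegner}
There is $j_0$ such that for all $j\ge j_0$, all values of the fixed
couplings, and all intervals $J$ of length at most $e^{-4^j}$,
\[
\E_j\,\rho_\omega(J\cap\cN_j)\le\exp(-2^{\eta j}).
\]
\end{Theorem}

\begin{proof}
We may assume that there is a point $E\in J\cap\cN_j$. Put
$\varepsilon=e^{-4^j}$ and $z=E+i\varepsilon$. Let $\xi_\pm(x)$ be the
complex directions of the Weyl solutions at $z$. If
$d(\xi_-(0),\xi_+(0))\ge\sqrt\varepsilon$, then
$\rho_\omega(J)\le2\sqrt\varepsilon$ by \eqref{B1}. In any case
$\rho_\omega(I)\le C$ by \eqref{B2}. So we need to bound the conditional
probability of the event
\begin{equation}\label{close}
d(\xi_-(0),\xi_+(0))<\sqrt\varepsilon .
\end{equation}

The directions $\xi=\xi_-(2^j)$ and $\xi'=\xi_+(2^{j+1})$ depend only on
the fixed couplings. Let $x$ and $y$ be real directions closest to $\xi$
and $\xi'$. Put $A=A_j^+(E)$, so that $\|A\|\le K:=e^{C2^j}$. If
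\eqref{close} holds, we transport both directions to the point
$2^{j+1}$, and then replace $z$ by $E$ in the block $D_j^+$. By
\eqref{lip} and Lemma~\ref{basic} this gives
\[
d(A\xi,\xi')\le\varepsilon':=e^{C'2^j}\sqrt\varepsilon .
\]

The complex projective line is a sphere, $d$ is a multiple of its
chordal metric, and $P^1$ is an equator. The points $\xi$ and $\xi'$ lie
in opposite hemispheres, and $A$ preserves each hemisphere. Therefore
the shortest arc from $A\xi$ to $\xi'$ contains a real point $e$, which
is within $\varepsilon'$ of both. It follows that
$d(y,\xi')\le\varepsilon'$ and
$d(x,\xi)\le d(A^{-1}e,\xi)\le K^2\varepsilon'$. Hence, for large $j$,
\[
d(Ax,y)\le(K^4+2)\varepsilon'\le\tfrac14K^{-4}.
\]
Theorem~\ref{gap}, Lemma~\ref{conseq}(ii) and \eqref{Gamma} now give
\[
\E_j\,\rho_\omega(J\cap\cN_j)\le2\sqrt\varepsilon
+C2^j\exp(-c_12^{2\eta j}),
\]
which is at most $\exp(-2^{\eta j})$ for large $j$.
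\end{proof}

\section{Exclusion of the Critical Energies}\label{crit}

On $\Omega\times I$ we use the finite measure
$\hp(d\omega,dE)=\p(d\omega)\rho_\omega(dE)$.

\begin{Theorem}\label{noncrit}
For $\hp$-almost every $(\omega,E)$ with $E\notin M$, one has
$E\in\cN_k$ for all sufficiently large $k$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{sublevel}, $I\setminus\cN_k$ is covered by $2m$ intervals
of length $C2^{-\delta k/m}$. This length is at most $e^{-4^j}$ if $j$
is large and $k\ge8^j$. Let $b(j)=\lfloor\exp(2^{\eta j}/2)\rfloor$.
Theorem~\ref{wegner} gives
\[
\hp\Big(E\in\bigcup_{8^j\le k\le b(j)}(\cN_j\setminus\cN_k)\Big)
\le2m\,b(j)\exp(-2^{\eta j}),
\]
and this is summable in $j$. Let $S=\{k:E\in\cN_k\}$, and let $[s,t]$
denote an interval of integers. By the Borel-Cantelli lemma, for
$\hp$-almost every $(\omega,E)$ there is $j_1$ such that
\[
j\ge j_1,\quad j\in S\quad\Longrightarrow\quad[8^j,b(j)]\subset S .
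\]
We enlarge $j_1$ so that $b(j)\ge8^{j+1}$ for $j\ge j_1$. The intervals
belonging to consecutive $j$ then overlap, and hence
\begin{equation}\label{run}
j_1\le s\le t,\quad[s,t]\subset S\quad\Longrightarrow\quad
[8^s,b(t)]\subset S .
\end{equation}

If $E\notin M$, then $S$ is infinite by \eqref{Mdef}. Take a large
$j\in S$ and apply \eqref{run} twice. This gives $[s,t]\subset S$ with
$s=8^{8^j}$ and $t=b(b(j))$. We have $t\ge8^s$ for large $j$, because
$\log\log t$ is of order $b(j)$ while $\log\log8^s$ is of order $8^j$.
Now \eqref{run} extends $[s,t]$ to $[s,b(t)]$, then to $[s,b(b(t))]$,
and so on. Thus $S$ contains every $k\ge s$.
\end{proof}

\section{The Finite Volume Estimate}\label{fin}

Let $\Lambda_k^+=[2^{k-1}-1,2^{k+2}+1]$ and $\Lambda_k^-=-\Lambda_k^+$.
Put $j(k)=\lfloor\eta k/4\rfloor$.

\begin{Theorem}\label{decay}
Let $\gamma_k$ be a non-random sequence with $\gamma_k\ge2^{\eta k}$ for
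large $k$. For all large $k$ there is a measurable set
$\mathcal B_k\subset\Omega\times I$ with the following properties.

\noindent{\rm(i)}
$\hp\big(\mathcal B_k\cap(\Omega\times\cN_{j(k)})\big)
\le\exp(-2^{\eta^2k/5})$.

\noindent{\rm(ii)} Suppose that $(\omega,E)\notin\mathcal B_k$ and that
the four numbers $\Gamma^\pm_{k-1}(E)$, $\Gamma^\pm_{k+1}(E)$ are at
least $\gamma_k$. Then every real solution of $-u''+V_\omega u=Eu$
satisfies
\[
\|u\|_{L^2(D_k^\pm)}\le e^{-\gamma_k/20}\|u\|_{L^2(\Lambda_k^\pm)} .
\]
\end{Theorem}

\begin{proof}
\emph{Growth at all energies.} Let $R=e^{\gamma_k/4}$. Let $D=[a,b]$ be
one of the four blocks $D^\pm_{k-1}$, $D^\pm_{k+1}$, and let $\Gamma_D$
be its exponent from Theorem~\ref{gap}. Put
$R_D(E)=\max_{x\in D}\|A_E(x,a)\|$. In the set
$\{E\in I:\Gamma_D(E)\ge\gamma_k\}$ choose a $(|D|R^2)^{-1}$-net with at
most $C2^kR^2$ points. Let $\Omega_k$ be the event that
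$\|A_{E'}(b,a)\|\le3R$ for one of the four blocks and one of its net
points $E'$. By Lemma~\ref{conseq}(i),
\begin{equation}\label{Omega}
\p(\Omega_k)\le C2^kR^3e^{-\gamma_k}=C2^ke^{-\gamma_k/4}.
\end{equation}
If $R_D(E)\le R$, Lemma~\ref{stable} gives $\|A_{E'}(b,a)\|\le3R$
whenever $|E'-E|\le(|D|R^2)^{-1}$. Therefore
\begin{equation}\label{big}
\omega\notin\Omega_k,\quad\Gamma_D(E)\ge\gamma_k
\quad\Longrightarrow\quad R_D(E)>R .
\end{equation}

\emph{Resonances.} Let $H_k^\pm$ be the Dirichlet restriction of
$H_\omega$ to $\Lambda_k^\pm$, and set
\[
S_k(\omega)=\big\{E\in I:\
\dist\big(E,\sigma(H_k^-)\cup\sigma(H_k^+)\big)<e^{-\gamma_k/16}\big\}.
\]
By the min-max principle, $S_k(\omega)$ is covered by $C2^k$ intervals
of length $2e^{-\gamma_k/16}$. For large $k$ this length is at most
$\exp(-4^{j(k)})$, since $4^{j(k)}\le2^{\eta k/2}$. The intervals do not
depend on the couplings in $D^+_{j(k)}$. So Theorem~\ref{wegner} applies
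to each of them, and
\begin{equation}\label{reson}
\hp\big(E\in S_k(\omega)\cap\cN_{j(k)}\big)\le C2^k\exp(-2^{\eta j(k)}).
\end{equation}
Let $\mathcal B_k$ be the set where $\omega\in\Omega_k$ or
$E\in S_k(\omega)$. Then (i) follows from \eqref{Omega}, \eqref{reson}
and \eqref{B2}.

\emph{Decay.} We prove (ii) for the sign $+$. The other sign is treated
in the same way. Normalize $\|u\|_{L^2(\Lambda_k^+)}=1$, so that
$\|\bu\|\le C$ on $\Lambda_k^+$ by Lemma~\ref{basic}. By \eqref{big} and
Lemma~\ref{dip} there are $x_1\in D^+_{k-1}$ and $x_2\in D^+_{k+1}$ with
\[
\|\bu(x_i)\|\le C2^{k/2}R^{-1/2}=C2^{k/2}e^{-\gamma_k/8}.
\]
Let $\chi$ be a smooth function which equals $1$ on $[x_1,x_2]$, is
supported in $[x_1-1,x_2+1]$, and has $|\chi'|+|\chi''|\le C$. Then
$\chi u$ is in the domain of $H_k^+$, and
$(H_k^+-E)\chi u=-\chi''u-2\chi'u'$. By Lemma~\ref{basic} this function
has norm at most $C2^{k/2}e^{-\gamma_k/8}$. Since $E\notin S_k(\omega)$,
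\[
\|u\|_{L^2(D_k^+)}\le\|\chi u\|\le C2^{k/2}e^{-\gamma_k/16}
\le e^{-\gamma_k/20}
\]
for large $k$.
\end{proof}

\section{Proof of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $I$ and $\delta$, and apply Theorem~\ref{decay} with
$\gamma_k=\frac12c_12^{(1-\beta-\delta)k}$. Combine its part (i) with
the Borel-Cantelli lemma and Theorem~\ref{noncrit}. For almost every
$\omega$ and $\rho_\omega$-almost every $E\in I\setminus M$ we get
\begin{equation}\label{good}
E\in\cN_k\quad\text{and}\quad(\omega,E)\notin\mathcal B_k
\qquad\text{for all large }k .
\end{equation}
For such $E$, \eqref{Gamma} shows that part (ii) applies for all large
$k$. By Lemma~\ref{basic}, every polynomially bounded real solution is
then $O(e^{-|x|^\zeta})$ for all $0<\zeta<1-\beta-\delta$.

A non-zero polynomially bounded real solution exists for
$\rho_\omega$-almost every $E$, see Appendix~\ref{appB}. Hence
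$\rho_\omega$ is carried in $I$ by the eigenvalues and the finite set
$M\cap I$. So the spectrum in $I$ is pure point. Every eigenvalue is an
atom of $\rho_\omega$, so \eqref{good} holds for all eigenvalues in
$I\setminus M$. Their eigenfunctions are bounded and therefore obey the
decay estimate. Finally, let $I$ exhaust $\R$ and $\delta\to0$ along
sequences.
\end{proof}

Theorems~\ref{dyn} and \ref{lattice} follow from the next statement.

\begin{Proposition}\label{uniform}
Suppose that $G_k^\pm\ge\tau>0$ on $I$ for all large $k$. Then
\eqref{sdl} holds, and there is $c>0$ such that almost surely all
eigenfunctions with eigenvalue in $I$ are $O(\exp(-c|x|^{1-\beta}))$.
\end{Proposition}

\begin{proof}
Here $\cN_k=I$ for large $k$. With
$\gamma_k=\frac12c_1\tau2^{(1-\beta)k}$, the condition on the four
exponents in Theorem~\ref{decay}(ii) holds on all of $I$. The decay of
the eigenfunctions follows as above.

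Let $B_k(\omega)=\{E:(\omega,E)\in\mathcal B_k\}$, and let $u_E$ denote
the real normalized eigenfunctions. They are complete by
Theorem~\ref{main}. Since $\rho_\omega(\{E\})=\|\bu_E(0)\|^2$,
\[
\|P_{B_k}\chi_K\|^2\le\sum_{E\in B_k}\|u_E\|_{L^2(K)}^2
\le C_K\,\rho_\omega(B_k).
\]
The bound \eqref{B2} holds at every base point, so
$\sum_{E\in I}|u_E(x)|^2\le C$ for all $x$. Hence
\[
\|\chi_{D_k^\pm}P_{I\setminus B_k}\|^2
\le e^{-\gamma_k/10}\sum_{E\in I}\|u_E\|^2_{L^2(\Lambda_k^\pm)}
\le C2^ke^{-\gamma_k/10}.
\]
Splitting $P_I=P_{B_k}+P_{I\setminus B_k}$, we find for large $k$
\[
\E\Big\{\sup_t\|\chi_{D_k^\pm}e^{-itH_\omega}P_I\chi_K\|\Big\}
\le C_K\exp(-\tfrac12\,2^{\eta^2k/5})+C2^{k/2}e^{-\gamma_k/20}.
\]
Multiplying by $2^{p(k+1)}$ and summing over $k$ gives \eqref{sdl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyn}]
Here $\beta=2\alpha$. Fix $E\in\R$. If $\alpha=0$, then $\Psi_n(E)$ is a
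fixed continuous function of the translate $V_0(\cdot+n)$. It is
therefore an almost periodic sequence. If $\alpha>0$, the couplings tend
to zero as $|n|\to\infty$. Then $\Psi_n(E)$ differs by $o(1)$ from the
value of $\Phi(E)^2$ at zero couplings, which is again almost periodic
in $n$.

In both cases the means $G_k^\pm(E)$ converge to a common limit $G(E)$.
As $\cG$ is compact, the convergence is locally uniform. By
\eqref{Mdef}, $M$ is the set of real zeros of $G$. Thus
Proposition~\ref{uniform} applies to every compact interval
$I\subset\R\setminus M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Choose $I$ to contain the spectra of all $H_\omega$. We now use
$\bu(n)=(u(n),u(n-1))^t$ and
\[
g_n=\begin{pmatrix}E-V_0(n)-q_n&-1\\1&0\end{pmatrix},
\quad\text{so that}\quad
h_-=\begin{pmatrix}1&-\sigma_-\\0&1\end{pmatrix},\quad
h_+=\begin{pmatrix}1&0\\ \sigma_+&1\end{pmatrix}.
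\]
Thus \eqref{wron} holds with $P_-(v)=v_2^2$ and $P_+(v)=v_1^2$. This
gives $\Phi\equiv16$, $G_k^\pm\equiv256$ and $M=\emptyset$.

The rest of the argument uses the differential equation only through the
two appendices, the count of eigenvalues and the cutoff in
Theorem~\ref{decay}. The lattice versions of the appendices are stated
there. The restriction of $H_\omega$ to $\Lambda_k^\pm\cap\Z$ has at
most $C2^k$ eigenvalues. For the cutoff take $\chi=\chi_{[x_1,x_2]}$,
which gives $\|(H_k^+-E)\chi u\|\le C(\|\bu(x_1)\|+\|\bu(x_2)\|)$. So
Theorem~\ref{main} and Proposition~\ref{uniform} hold for the lattice
model.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
Let $a_j\in[0,1]$ take each rational value in $[0,1]$ infinitely often.
Put $V_0=a_j$ on $j!\le|x|<(j+1)!$ for $j\ge1$, and $V_0=0$ on $(-1,1)$.
Almost surely $V_\omega$ vanishes on arbitrarily long intervals, so the
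spectrum contains $[0,\infty)$. By Theorem~\ref{main} the eigenvalues
are dense there.

Consider a cell with background $a_j$ at the energy $\pi^2+a_j$. Its
transfer matrix is $-1$ if $q_n=0$. For both values of $q_n$ it is
therefore an isometry for the norm $((\pi^2-1)u^2+u'^2)^{1/2}$. Now let
$E\in[\pi^2,\pi^2+1]$ and $\varepsilon>0$. For infinitely many $j$ we
have $|E-\pi^2-a_j|\le\varepsilon$. For these $j$ the inverse transfer
matrices of the cells in $[j!,(j+1)!]$ have norm at most
$1+C\varepsilon$ with respect to the above norm. Every non-zero solution
then satisfies
\[
\log\|\bu((j+1)!)\|\ge-C_u-Cj!-C\varepsilon(j+1)! .
\]
Hence $\limsup_{x\to\infty}x^{-1}\log\|\bu(x)\|\ge0$. By
Lemma~\ref{basic}, $u$ does not decay exponentially.
\end{proof}

\appendix

\section{A Priori Solution Estimates}

In this appendix all potentials and energies are bounded by a fixed
number, on which the constants depend. We write the equation as
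$\bu'=\mathcal A\bu$, where $\|\mathcal A\|\le C$. Recall that
$\|A^{-1}\|=\|A\|$ for $2\times2$ matrices of determinant one.

\begin{Lemma}\label{basic}
We have $\|A_z(y,x)\|\le e^{C|y-x|}$. If $V-z$ is changed by at most
$\varepsilon$ in the supremum norm, then $A_z(y,x)$ changes by at most
$\varepsilon e^{C|y-x|}$. For every solution $u$ and every unit interval
$J$, $\max_J\|\bu\|\le C\|u\|_{L^2(J)}$.
\end{Lemma}

\begin{proof}
The first two bounds follow from Gronwall's lemma and Duhamel's formula.
The third follows from
$\max_J\|\bu\|\le C(\|u\|_{L^2(J)}+\|u''\|_{L^2(J)})$.
\end{proof}

Let $D=[a,b]$ with $|D|\ge1$, let $E$ be real, and put
$R_D(E)=\max_{x\in D}\|A_E(x,a)\|$.

\begin{Lemma}\label{stable}
$\|A_{E'}(b,a)\|\le R_D(E)\exp\big(|D|\,|E-E'|\,R_D(E)^2\big)$.
\end{Lemma}

\begin{proof}
The matrix $Y(x)=A_E(x,a)^{-1}A_{E'}(x,a)$ satisfies $Y(a)=1$ and
$\|Y'\|\le|E-E'|R_D(E)^2\|Y\|$.
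\end{proof}

\begin{Lemma}\label{dip}
Every non-zero real solution at energy $E$ satisfies
\[
R_D(E)\le C|D|\,\frac{\max_D\|\bu\|^2}{\min_D\|\bu\|^2}.
\]
\end{Lemma}

\begin{proof}
Let $\mathbf p$ be the vector orthogonal to $\bu$ with
$\det(\bu,\mathbf p)=1$. Then $\|\mathbf p\|=1/\|\bu\|$ and
$\|\mathbf p'\|\le C/\|\bu\|$. Put
$\mathbf w(x)=A_E(x,a)\mathbf p(a)$. As $\det(\bu,\mathbf w)=1$, we can
write $\mathbf w=s\bu+\mathbf p$ with $s(a)=0$. Differentiation gives
$s'\bu=\mathcal A\mathbf p-\mathbf p'$, so $|s'|\le C\|\bu\|^{-2}$.
Hence $A_E(x,a)$ stretches each of the orthogonal vectors $\bu(a)$ and
$\mathbf p(a)$ by at most the stated factor.
\end{proof}

On the lattice the same statements hold with differences in place of
derivatives. In Lemma~\ref{stable} one has
$\|Y(n+1)-Y(n)\|\le|E-E'|R_D(E)^2\|Y(n)\|$. In Lemma~\ref{dip} one has
$(s(n+1)-s(n))\bu(n+1)=g_n\mathbf p(n)-\mathbf p(n+1)$.

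\section{The Spectral Measure}\label{appB}

We recall some Weyl theory for a bounded real potential, see
\cite[Ch.~9]{Tes}. For $\operatorname{Im}z>0$ let $\psi_\pm$ be the
solutions which are square integrable at $\pm\infty$. Let $\xi_\pm(x)$
be the direction of $(\psi_\pm(x),\psi_\pm'(x))^t$. The direction
$\xi_+(x)$ depends only on the potential to the right of $x$, and its
slope lies in the upper half plane. The direction $\xi_-(x)$ depends
only on the potential to the left of $x$, and its slope lies in the
lower half plane.

With $m_\pm=\pm\psi_\pm'(0)/\psi_\pm(0)$, the trace of the Weyl matrix
is the Herglotz function
\[
\mathfrak m=\frac{m_+m_--1}{m_++m_-}.
\]
Its measure $\rho$ has the same null sets as the projection valued
spectral measure. Eigenvalues are simple, and
$\rho(\{E\})=\|\bu_E(0)\|^2$ for the normalized eigenfunction $u_E$. For
$\rho$-almost every $E$ there is a non-zero polynomially bounded
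solution \cite[Sect.~C]{Simon2}, which can be taken real. In our model
$\mathfrak m(z)$ is continuous in $\omega$, so $\rho_\omega$ depends
measurably on $\omega$.

The Cauchy-Schwarz inequality gives
$|\mathfrak m|\le1/d(\xi_-(0),\xi_+(0))$. For $z=E+i\varepsilon$ we
obtain
\begin{equation}\label{B1}
\rho([E-\varepsilon,E+\varepsilon])
\le2\varepsilon\operatorname{Im}\mathfrak m(z)
\le\frac{2\varepsilon}{d(\xi_-(0),\xi_+(0))}.
\end{equation}
Next take $z=i$ and normalize $\psi_\pm(0)=1$. By Lemma~\ref{basic},
\[
\operatorname{Im}m_\pm=\int_{\pm x>0}|\psi_\pm|^2\,dx\ge c(1+|m_\pm|^2).
\]
Thus $|\mathfrak m(i)|\le C$, and so
\begin{equation}\label{B2}
\rho(I)\le C,
\end{equation}
where $C$ depends only on $I$ and the bound for the potential.

On the lattice, let $\xi_\pm(n)$ be the direction of
$(\psi_\pm(n),\psi_\pm(n-1))^t$. Then $\xi_+(n)$ depends only on the
sites $\ge n$, and $\xi_-(n)$ only on the sites $<n$. Their slopes again
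lie in opposite half planes. Let $\rho$ be the sum of the spectral
measures of $\delta_0$ and $\delta_{-1}$. It has mass $2$. Up to sign,
its Borel transform is $\psi_-(0)\psi_+(0)+\psi_-(-1)\psi_+(-1)$ divided
by the Wronskian. Hence \eqref{B1} and \eqref{B2} remain true, as do the
standard facts about $\rho$ listed above.

\begin{thebibliography}{99}

\bibitem{Borg} G.\ Borg, Eine Umkehrung der Sturm-Liouvilleschen
Eigenwertaufgabe. \textit{Acta Math.} {\bf 78} (1946), 1--96

\bibitem{BMT} O.\ Bourget, G.\ R.\ Moreno Flores, and A.\ Taarabt,
Dynamical localization for the one-dimensional continuum Anderson model
in a decaying random potential. \textit{Ann.\ Henri Poincar\'e} {\bf 21}
(2020), 3095--3118

\bibitem{B+} V.\ Bucaj, D.\ Damanik, J.\ Fillman, V.\ Gerbuz, T.\
VandenBoom, F.\ Wang, and Z.\ Zhang, Positive Lyapunov exponents and a
large deviation theorem for continuum Anderson models, briefly.
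\textit{J.\ Funct.\ Anal.} {\bf 277} (2019), 3179--3186

\bibitem{CKM} R.\ Carmona, A.\ Klein, and F.\ Martinelli, Anderson
localization for Bernoulli and other singular potentials.
\textit{Commun.\ Math.\ Phys.} {\bf 108} (1987), 41--66

\bibitem{DSS} D.\ Damanik, R.\ Sims, and G.\ Stolz, Localization for
one-dimensional, continuum, Bernoulli-Anderson models. \textit{Duke
Math.\ J.} {\bf 114} (2002), 59--100

\bibitem{DS} D.\ Damanik and G.\ Stolz, A continuum version of the
Kunz-Souillard approach to localization in one dimension. \textit{J.\
Reine Angew.\ Math.} {\bf 660} (2011), 99--130

\bibitem{DK} P.\ Deift and R.\ Killip, On the absolutely continuous
spectrum of one-dimensional Schr\"odinger operators with square summable
potentials. \textit{Commun.\ Math.\ Phys.} {\bf 203} (1999), 341--347

\bibitem{DJLS} R.\ del Rio, S.\ Jitomirskaya, Y.\ Last, and B.\ Simon,
Operators with singular continuous spectrum, IV. \textit{J.\ Anal.\
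Math.} {\bf 69} (1996), 153--200

\bibitem{DeSS} F.\ Delyon, B.\ Simon, and B.\ Souillard, From power pure
point to continuous spectrum in disordered systems. \textit{Ann.\ Inst.\
H.\ Poincar\'e Phys.\ Th\'eor.} {\bf 42} (1985), 283--309

\bibitem{VDK} H.\ von Dreifus and A.\ Klein, A new proof of localization
in the Anderson tight binding model. \textit{Commun.\ Math.\ Phys.}
{\bf 124} (1989), 285--299

\bibitem{Fur} H.\ Furstenberg, Noncommuting random products.
\textit{Trans.\ Amer.\ Math.\ Soc.} {\bf 108} (1963), 377--428

\bibitem{GeK} F.\ Germinet and A.\ Klein, A comprehensive proof of
localization for continuous Anderson models with singular random
potentials. \textit{J.\ Eur.\ Math.\ Soc.} {\bf 15} (2013), 53--143

\bibitem{Gol} I.\ Goldsheid, Exponential growth of products of
non-stationary Markov-dependent matrices. \textit{Int.\ Math.\ Res.\
Not.} (2022)

\bibitem{GK} A.\ Gorodetski and V.\ Kleptsyn, Non-stationary Anderson
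localization. \textit{Commun.\ Amer.\ Math.\ Soc.} {\bf 5} (2025)

\bibitem{GKM} A.\ Gorodetski, V.\ Kleptsyn, and G.\ Monakov, H\"older
regularity of stationary measures. arXiv:2209.12342

\bibitem{HL} H.\ Hochstadt and B.\ Lieberman, An inverse Sturm-Liouville
problem with mixed given data. \textit{SIAM J.\ Appl.\ Math.} {\bf 34}
(1978), 676--680

\bibitem{Hur1} O.\ Hurtado, Localization and unique continuation for
non-stationary Schr\"odinger operators on the 2D lattice.
\textit{Commun.\ Math.\ Phys.} {\bf 407} (2026), 64

\bibitem{Hur2} O.\ Hurtado, Localization for non-stationary Anderson
models in three dimensions. Preprint 2026, arXiv:2603.17810

\bibitem{KLS} A.\ Kiselev, Y.\ Last, and B.\ Simon, Modified Pr\"ufer
and EFGP transforms and the spectral analysis of one-dimensional
Schr\"odinger operators. \textit{Commun.\ Math.\ Phys.} {\bf 194}
(1998), 1--45

\bibitem{KS} H.\ Kunz and B.\ Souillard, Sur le spectre des op\'erateurs
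aux diff\'erences finies al\'eatoires. \textit{Commun.\ Math.\ Phys.}
{\bf 78} (1980), 201--246

\bibitem{LLZ} L.\ Li, S.\ Liu, and L.\ Zhang, Localization near the edge
for the lattice Anderson-Bernoulli model on general dimension. Preprint
2026, arXiv:2609.30209

\bibitem{Mar} V.\ A.\ Marchenko, \textit{Sturm-Liouville Operators and
Applications}. Birkh\"auser, Basel (1986)

\bibitem{SVW} C.\ Shubin, R.\ Vakilian, and T.\ Wolff, Some harmonic
analysis questions suggested by Anderson-Bernoulli models.
\textit{Geom.\ Funct.\ Anal.} {\bf 8} (1998), 932--964

\bibitem{Simon1} B.\ Simon, Some Jacobi matrices with decaying potential
and dense point spectrum. \textit{Commun.\ Math.\ Phys.} {\bf 87}
(1982), 253--258

\bibitem{Simon2} B.\ Simon, Schr\"odinger semigroups. \textit{Bull.\
Amer.\ Math.\ Soc.} {\bf 7} (1982), 447--526

\bibitem{SW} B.\ Simon and T.\ Wolff, Singular continuous spectrum under
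rank one perturbations and localization for random Hamiltonians.
\textit{Comm.\ Pure Appl.\ Math.} {\bf 39} (1986), 75--90

\bibitem{Tes} G.\ Teschl, \textit{Mathematical Methods in Quantum
Mechanics}, 2nd ed. Amer.\ Math.\ Soc., Providence (2014)

\bibitem{Tit} E.\ C.\ Titchmarsh, The zeros of certain integral
functions. \textit{Proc.\ London Math.\ Soc.} {\bf 25} (1926), 283--302

\end{thebibliography}
\end{document}
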